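\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Boundary blow-up for the Fujita equation]{Boundary blow-up for the Fujita equation in dimensions four, five and six, and at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of
\[
\partial_t u=\Delta u+u^p \ \text{ in } \Omega\times(0,T),\qquad u=0 \ \text{ on } \partial\Omega\times(0,T),
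\]
where $\Omega\subset\R^n$ is smooth and bounded. Blow-up on $\partial\Omega$ was known to occur only for $n\ge7$, where del Pino, Musso and Wei found it along a circle for $p=\frac{n+1}{n-3}$. We prove that it occurs for $n=4,5,6$ as well. More generally, for $p=\frac{k+2}{k-2}$ with $k=3,4,5$ and any $n>k$, we construct solutions that blow up exactly on an $(n-k)$-sphere contained in the boundary, and we determine their rates. The domain can be a spherical shell. For $p=5$ and $p=3$ the rate is governed by a new mechanism, and the blow-up set can also be a single boundary point of a domain arbitrarily close to a convex one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the Dirichlet problem for the Fujita equation
\begin{equation}\label{eq}
\partial_tu=\Delta u+u^p\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0>0\ \text{ in }\Omega,
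\end{equation}
where $p>1$ and $\Omega\subset\R^n$ is a smooth bounded domain. Suppose that $u$ blows up at time $T$. Its blow-up set consists of the points $x\in\overline\Omega$ such that $u(x_j,t_j)\to\infty$ for some $x_j\to x$ and $t_j\uparrow T$. The blow-up is of type I if $(T-t)^{1/(p-1)}\|u(\cdot,t)\|_\infty$ is bounded, and of type II otherwise.

Since $u$ vanishes on $\partial\Omega$, one expects singularities to stay away from the boundary. Whether they always do is a classical question; see the monograph \cite{QS} for background. Most of the known answers are affirmative. Write $p_S=\frac{n+2}{n-2}$, with $p_S=\infty$ for $n\le2$.

In convex domains, Friedman and McLeod \cite{FM} ruled out boundary blow-up for every $p>1$. In a spherical shell, Fujishima and Ishige \cite{FI1} ruled it out for radial solutions.

For $p<p_S$, Giga and Kohn \cite{GK} treated boundary points about which $\Omega$ is strictly star-shaped. Hisa, Takahashi and Zhanpeisov \cite{HTZ} recently removed the geometric assumption.

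For type I solutions in general domains, boundary blow-up was excluded by Ishige and Mizoguchi \cite{IM} when $p\le p_S$, and very recently by Fujishima and Ishige \cite{FI2} and Torebek \cite{To} for all $p>1$. A boundary singularity is therefore always of type II.

In the opposite direction we know of one result. For $n\ge7$ and $p=\frac{n+1}{n-3}$, del Pino, Musso and Wei \cite{DMW} constructed solutions in axially symmetric domains that blow up along a circle in $\partial\Omega$, at the rate
\begin{equation}\label{DMWrate}
\|u(\cdot,t)\|_\infty\sim (T-t)^{-\frac{(n-3)(n-4)}{2(n-5)}}.
\end{equation}
This exponent vanishes for $n=4$ and is undefined for $n=5$. For $p=3$ and $n\ge5$, del Pino, Musso, Wei and Zhou \cite{DMWZ} obtained positive type II solutions concentrating on a collapsing sphere, but their singularity is interior. To our knowledge it has remained open whether boundary blow-up can occur for any $p$ in dimensions $n\le6$, and whether in any dimension the blow-up set can be a single boundary point. We answer both questions affirmatively.

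We first describe the geometry. Let
\[
k\in\{3,4,5\},\qquad p=\frac{k+2}{k-2},\qquad m=n-k\ge1 .
\]
Write $x=(x',x'')\in\R^{m+1}\times\R^{k-1}$, $r=|x'|$ and $y=(r,x'')\in\R^k$. We assume that $\Omega$ is \emph{invariant} under the action of $O(m+1)$ on $x'$. It may meet the axis $\{r=0\}$, and no other symmetry is required. The orbit with coordinates $y$ is denoted by $\Sigma_y$. It is an $m$-sphere if $r>0$ and a point if $r=0$. Let $\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$ and regarded as a function of $y$. Fix $P=(r_*,x''_*)$ with $r_*\ge0$ and $\Sigma_P\subset\partial\Omega$, and assume that
\begin{equation}\label{H}
r\mapsto\delta(r,x''_*)\ \text{ is positive and nondecreasing on some interval }(r_*,r_{**}).
\end{equation}
Set
\begin{equation}\label{Xd}
R(t)=\sqrt{r_*^2+2m(T-t)},\qquad X(t)=(R(t),x''_*),\qquad d(t)=\delta(X(t)).
\end{equation}
The spheres $\Sigma_{X(t)}$ move by mean curvature and reach the boundary at time $T$. We call $P$ \emph{transversal} if $r_*>0$ and $\kappa:=\frac{m}{r_*}\partial_r\delta(P)>0$. In that case \eqref{H} holds and $d(t)=\kappa(T-t)+O((T-t)^2)$.

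The Aubin--Talenti solutions of $\Delta U+U^p=0$ in $\R^k$ are
\[
U_{\lambda,\xi}(y)=\lambda^{-\frac{k-2}2}\,\cU\Big(\frac{y-\xi}\lambda\Big),\qquad \cU(z)=\alpha(1+|z|^2)^{-\frac{k-2}2},\qquad\alpha=(k(k-2))^{\frac{k-2}4}.
\]
We put $A=\int_{\R^k}\cU^p$ and $Z_0=\frac{k-2}2\cU+z\cdot\nabla\cU$.

\begin{theorem}\label{main}
Let $k\in\{3,4,5\}$, $p=\frac{k+2}{k-2}$ and $n>k$. Let $\Omega\subset\R^n$ be a smooth bounded invariant domain and let $P$ satisfy \eqref{H}. If $k=5$, assume that $P$ is transversal. Then for every sufficiently small $T>0$ there is a positive invariant solution of \eqref{eq}, with $u_0\in C^\infty(\overline\Omega)$, which blows up at time $T$ exactly on $\Sigma_P\subset\partial\Omega$. It satisfies $u\le1$ wherever $|y-X(t)|\ge\sqrt{d(t)}$, and as $t\uparrow T$,
\[
\|u(\cdot,t)-U_{\lambda(t),\xi(t)}\|_{L^\infty(\Omega)}=o\big(\lambda(t)^{-\frac{k-2}2}\big),\qquad|\xi(t)-X(t)|=o(d(t)).
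\]
Moreover, for some constant $c_*>0$,
\[
\|u(\cdot,t)\|_{L^\infty(\Omega)}=(c_*+o(1))\begin{cases}d(t)^{-2}&\text{if }k=3,\ p=5,\\ d(t)^{-3}&\text{if }k=4,\ p=3,\\ (T-t)^{-3}&\text{if }k=5,\ p=7/3.\end{cases}
\]
\end{theorem}

\begin{corollary}\label{shell}
Let $\Omega=\{1<|x|<2\}\subset\R^n$. In each of the cases
\[
p=5,\ n\ge4;\qquad p=3,\ n\ge5;\qquad p=7/3,\ n\ge6,
\]
there is a positive solution whose blow-up set is a great $(n-k)$-sphere of $\{|x|=1\}$. The rates are $(T-t)^{-2}$, $(T-t)^{-3}$ and $(T-t)^{-3}$, respectively. Together with \cite{DMW}, this shows that for $p=\frac{n+1}{n-3}$ boundary blow-up occurs in every dimension $n\ge4$.
\end{corollary}

\begin{corollary}\label{point}
Let $k\in\{3,4\}$, $p=\frac{k+2}{k-2}$ and $n>k$. Let $g\in C^\infty(\R)$ vanish at $0$ and be positive and nondecreasing on $(0,1)$. There are smooth bounded domains, arbitrarily $C^\infty$-close to a fixed convex domain, in which a positive solution of \eqref{eq} blows up at exactly one point, this point lies on the boundary, and
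\[
\|u(\cdot,t)\|_\infty=(c_*+o(1))\,g(T-t)^{1-k}\quad\text{for some }c_*>0 .
\]
\end{corollary}

\begin{remark}
By Corollary \ref{shell}, radial symmetry cannot be dropped from the result of \cite{FI1} on shells. By Corollary \ref{point}, the theorem of \cite{FM} is not stable under smooth perturbations of the domain. Since $g$ may be flat at $0$, boundary blow-up can be faster than every power of $T-t$. We do not treat $n=3$ or other exponents.
\end{remark}

The proof splits the solution into an inner and an outer part, as in the gluing method of \cite{CDM,DDW}. The inner part is controlled by modulation, an energy inequality and a topological shooting argument, in the tradition of \cite{MZ,CMR,Je}. From \cite{DMW} we take the use of a bubble minus its mirror image, and for $k=5$ the form of the differential equation for $\lambda$. Bubbles on collapsing spheres appear in \cite{DMWZ}. Our energy expansions are of the kind found in \cite{Re1}.

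\medskip
\textbf{Main difficulties and novelties.}

$\bullet$ The rate \eqref{DMWrate} comes from an equation for $\dot\lambda$ with coefficient $\int Z_0^2$, which is infinite for $k=3,4$. We show that in these cases $\lambda$ is fixed by an algebraic relation. Let $q=\lambda^{(k-2)/2}$ and let $\psi$ be the regular part of $u$. Up to a constant, the energy of the bubble is approximately
\[
A\Big(\frac\alpha2\,q^2(2d)^{2-k}-q\,\psi(\xi)\Big),
\]
and $q$ stays at the minimum of this expression. Hopf's lemma gives $\psi(\xi)\sim d$, whence $q\sim d^{k-1}$. It is known for the critical equation that the order of vanishing of the regular part selects the rate \cite{FHV,Ha}. There a negative regular part contracts the bubble. Here a positive one resists the contraction caused by the boundary. A similar balance occurs in the elliptic problem studied in \cite{Re2}.

$\bullet$ We do not separate the inner and outer problems by a cut-off. Instead, a smoothed copy of the inner remainder is transferred to the outer problem at a rate $\gamma\gg1/d$. The outer problem sees a small regular source, while the inner problem gains a strong damping. Thus no correction of the ansatz and no nonlocal equation for $\lambda$ are needed. Adding and subtracting a regularizing term is familiar from semigroup factorization \cite{GMM}.

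$\bullet$ If $r_*=0$, the bubble approaches the axis, where the nonlinearity is supercritical and the drift $\frac mr\partial_r$ is singular. We handle the axis with a time-dependent weight and a pointwise bound, and the drift with a Pohozaev identity for a vector field tangent to the boundary.

\medskip
\textbf{Notations:}
\begin{itemize}
\item Invariant functions on $\Omega$ are identified with functions on $D=\{y:\ \Sigma_y\subset\Omega,\ r>0\}$. On them, $\Delta=\Delta_y+\frac mr\partial_r$.
\item $f(s)=|s|^{p-1}s$ and $F(s)=|s|^{p+1}/(p+1)$. Note that $p>2$. The exponent dual to $p+1$ is $\sigma=\frac{2k}{k+2}$.
\item The constants $c,C>0$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $k$, $\Omega$ and $P$. We always assume that $T$ is sufficiently small.
\item $\chi$ is a smooth nonincreasing function with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.
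\end{itemize}

Section \ref{s2} collects the tools, and Section \ref{s3} sets up the decomposition. The outer problem is estimated in Section \ref{s4}. In Section \ref{s5} we expand the energy and identify the leading term of $\lambda$. Section \ref{s6} contains the a priori estimates for the inner problem. The proofs are completed in Section \ref{s7}.

\section{Preliminary}\label{s2}

\subsection{Geometry and scales}

As a function of $y$, $\delta$ is the signed distance to the boundary of the section $\{y\in\R^k:(y_1e_1,y_2,\dots,y_k)\in\Omega\}$, and it is smooth near $P$. We put $\nu=\nabla\delta$. The function $\frac mr\partial_r\delta=\Delta_x\delta-\Delta_y\delta$ is also smooth near $P$, even if $r_*=0$. Since $\dot R=-m/R$, \eqref{H} gives
\begin{equation}\label{ddot}
\dot d=-\Big(\frac mr\partial_r\delta\Big)(X),\qquad0\le-\dot d\lesssim1,\qquad d\lesssim T-t\lesssim R^2 .
\end{equation}
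For $k=5$ we also have $R\sim1$, $|\dot d|\sim1$ and $d\sim T-t$. Define
\begin{equation}\label{scales}
\beta=\frac1{100n},\qquad\ell=c_0d^{1/2},\qquad h=d^{\frac12+\beta},\qquad\gamma=d^{-1-\beta},\qquad I=d^{(k-2)(6-k)} .
\end{equation}
The constant $c_0\le1/4$ is fixed so small that $R\ge10\ell$ and that the positivity statement in Lemma \ref{lemW} holds.

A pair $(\lambda,\xi)$ is called \emph{admissible} at time $t$ if
\begin{equation}\label{adm}
C_0^{-1}d^{7-k}\le\lambda\le C_0d^{7-k},\qquad|\xi-X|\le5d^{17/16},
\end{equation}
where $C_0=C_0(k,\Omega,P)$ is fixed in Section \ref{s52}. We always write
\[
q=\lambda^{\frac{k-2}2},\qquad\rho=|y-\xi|,\qquad U=U_{\lambda,\xi},\qquad\Lambda=\lambda\partial_\lambda .
\]
For admissible parameters $\delta(\xi)=d(1+O(d^{1/16}))$, and the orders of magnitude are
\[
\begin{array}{c|ccc}k&\lambda&q&I\\\hline3&d^4&d^2&d^3\\4&d^3&d^3&d^4\\5&d^2&d^3&d^3\end{array}
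\]
We shall use the following consequences without comment:
\[
I\sim q^2d^{2-k},\qquad I\le d^3,\qquad\lambda\lesssim d^2,\qquad qd\lesssim I,\qquad q\lesssim d^{1/2}I^{1/2},\qquad\lambda R^{-2}\lesssim I^{1/2}.
\]

\subsection{The kernel and the unstable eigenfunction}

Let $Z_j=\partial_j\cU$ for $1\le j\le k$. The form $Q_\infty(\phi)=\int_{\R^k}(|\nabla\phi|^2-p\cU^{p-1}\phi^2)$ on $\dot H^1(\R^k)$ has Morse index one, and its kernel is spanned by $Z_0,\dots,Z_k$; see \cite{Re1,BE}. The ground state $Y>0$ of the associated operator is radial, decays exponentially together with its derivatives, and satisfies
\[
\Delta Y+p\cU^{p-1}Y=e_0Y,\qquad e_0>0,\qquad\int YZ_j=0 .
\]
Hence $Q_\infty\ge0$ on $\{\int\phi Y=0\}$, with equality only on the kernel.

Put $\tilde Z_j=\chi(2|z|)Z_j$. The matrix $(\int\tilde Z_iZ_j)$ is diagonal with positive entries. We also fix $\tilde Y\in C_c^\infty(\{1<|z|<2\})$ with $\int\tilde YY=1$. For any of the functions $\Phi=\tilde Z_j,Y,\tilde Y$ we set
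\[
\Phi^\sharp(y)=\chi(4\rho/d)\,\lambda^{-k/2}\,\Phi\big((y-\xi)/\lambda\big).
\]
This is supported in $\{\rho\le d/2\}\subset D$. The cut-off matters only for $Y$, where it causes errors with a factor $e^{-c/d}$.

\subsection{A weighted energy space}

Let $\varpi_0>0$ be smooth on $[0,\infty)$, constant near $0$, and equal to $s^{-m}/|\mathbb S^m|$ for $s\ge1$. Set
\[
\varpi=\ell^{-m}\varpi_0(r/\ell),\qquad d\mu=\varpi\,dx,\qquad b=-\nabla\log\varpi,\qquad\Delta_\mu=\varpi^{-1}\operatorname{div}(\varpi\nabla\,\cdot\,).
\]
Then
\begin{equation}\label{weight}
\Delta=\Delta_\mu+b\cdot\nabla,\qquad|b|\lesssim d^{-1/2},\qquad|\partial_t\varpi|\lesssim d^{-1}\varpi\,\1_{r\le\ell}.
\end{equation}
For invariant functions in $\{r\ge\ell\}$ we have $d\mu=dy$, $\Delta_\mu=\Delta_y$ and $b=\frac mre_1$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the scalar product and norm of $L^2(\Omega,d\mu)$, and $\|\phi\|=\|\nabla\phi\|_2$. The norms $\|\cdot\|_{p+1}$ and $\|\cdot\|_\sigma$ are taken over $D\cap\{r>\ell\}$ with respect to $dy$. Finally, $e^{s\Delta}$ is the Dirichlet heat semigroup of $\Omega$, and
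\[
J=J(t)=e^{h^2\Delta}.
\]

\begin{lemma}\label{lemJ}
For invariant $\phi\in H^1_0(\Omega)$,
\begin{gather}
\|\phi\|_2+\|\phi\|_{p+1}\lesssim\|\phi\|,\label{sob}\\
\|J\phi\|\lesssim\|\phi\|,\qquad\|J\phi-\phi\|_2\lesssim h\|\phi\|,\label{J1}\\
\|J\phi\|_\infty+h\|\nabla J\phi\|_\infty\lesssim d^{-\frac{k-2}4-n\beta}\|\phi\|.\label{J2}
\end{gather}
\end{lemma}

\begin{proof}
Extend $\phi$ by zero. Since $\varpi$ does not depend on $x''$, Poincar\'e's inequality in $x''$ bounds $\|\phi\|_2$. Sobolev's inequality in the half-space $\{r>\ell\}$ of $\R^k$ bounds $\|\phi\|_{p+1}$.

Keep $t$ fixed and let $\phi_s=e^{s\Delta}\phi$. Multiplying $\partial_s\phi_s=\Delta_\mu\phi_s+b\cdot\nabla\phi_s$ by $\partial_s\phi_s$ gives
\[
\|\partial_s\phi_s\|_2^2+\partial_s\|\phi_s\|^2\le\|b\|_\infty^2\|\phi_s\|^2 .
\]
As $h^2\|b\|_\infty^2\lesssim1$, we get $\|J\phi\|^2+\int_0^{h^2}\|\partial_s\phi_s\|_2^2\,ds\lesssim\|\phi\|^2$, which implies \eqref{J1}.

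Every ball $B_\varrho\subset\R^n$ of radius $\varrho\ge\ell$ satisfies $\int_{B_\varrho}|\nabla\phi|^2dx\lesssim\varrho^m\|\phi\|^2$. Indeed, if its center has $r\le2\varrho$, then $\varpi\gtrsim\varrho^{-m}$ on the ball. Otherwise the ball lies in $\{r>\ell\}$ and meets each orbit in a set of $m$-dimensional measure $O(\varrho^m)$. By Poincar\'e's inequality, the mean oscillation of $\phi$ on $B_\varrho$ is $O(\varrho^{1-k/2}\|\phi\|)$. Summing over $\varrho=2^j\ell$, $j\ge0$, we find that the mean of $|\phi|$ on any ball of radius $\ell$ is $O(\ell^{1-k/2}\|\phi\|)$. The Dirichlet heat kernel is dominated by the Gaussian and $h\le\ell$, so
\[
\|e^{h^2\Delta/2}\phi\|_\infty\lesssim(\ell/h)^n\ell^{1-k/2}\|\phi\| .
\]
Now \eqref{J2} follows from the maximum principle and $\|\nabla e^{s\Delta}\|_{L^\infty\to L^\infty}\lesssim s^{-1/2}$.
\end{proof}

\subsection{A local bound for subsolutions}

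\begin{lemma}\label{lemreg}
There is $\epsilon_0>0$ with the following property. Let $B_\varrho(y_0)\subset\R^k$ lie in $\{r\ge\varrho\}$, and let $w\ge0$ be a continuous weak subsolution of
\[
\partial_tw\le\Delta_yw+\tfrac mr\partial_rw+2^pw^p\quad\text{in }\overline{B_\varrho(y_0)}\times[t_0-\varrho^2,t_0].
\]
If $\epsilon:=\sup_t\|w(\cdot,t)\|_{L^{p+1}(B_\varrho(y_0))}\le\epsilon_0$, then $w(y_0,t_0)\lesssim\epsilon\varrho^{-(k-2)/2}$.
\end{lemma}

\begin{proof}
Let $s=\varrho-\max\{|y-y_0|,\sqrt{t_0-t}\}$. Take a point where $s^{(k-2)/2}w$ is maximal, with values $s_1,w_1$, which we may assume positive. Put $\varrho_1=\min\{s_1/2,w_1^{-2/(k-2)}\}$. On the backward cylinder of radius $\varrho_1$ at this point we have $w\lesssim w_1$, and so $w^{p-1}\lesssim\varrho_1^{-2}$. The local maximum estimate for linear equations \cite[Chapter VI]{Li} gives $w_1\lesssim\epsilon\varrho_1^{-(k-2)/2}$. If $\epsilon_0$ is small, this forces $\varrho_1=s_1/2$. Hence $s_1^{(k-2)/2}w_1\lesssim\epsilon$.
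\end{proof}

For a positive invariant solution $u$ of \eqref{eq}, the lemma applies to
\begin{equation}\label{wdef}
w=\big(u-\tfrac12-2^pt\big)_+ ,
\end{equation}
because $u^p-2^p\le(w+1)^p-2^p\le2^pw^p$ where $w>0$. We extend $w$ by zero across $\partial\Omega$. On balls where $u_0\le1/4$, we also extend it by zero to $t<0$.

\section{Approximate solution and the inner-outer system}\label{s3}

\subsection{The approximate solution}

Let $(\lambda,\xi)$ be admissible, let $\cB=D\cap\{\rho<2\ell\}$, and let $\bar y=y-2\delta(y)\nu(y)$ be the reflection of $y$ in the boundary. Define
\[
W(y)=\chi(\rho/\ell)\big(U(y)-U(\bar y)\big)\ \text{ in }\cB,\qquad W=0\ \text{ in }D\setminus\cB .
\]
This function is smooth and vanishes on $\partial\Omega$. It depends on $\lambda$, on $\xi$, and on $t$ through $\ell$. In $\cB$ we write $W=U-\varphi$. Norms and integrals involving $U$ or $\varphi$ are taken over $\cB$ unless we say otherwise.

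\begin{lemma}\label{lemW}
We have $0\le W\le U$. For $\tilde\varphi=\Lambda^j\varphi$ with $j=0,1,2$, we have in $\cB$
\begin{gather}
|\tilde\varphi|+(d+\rho)\big(|\nabla\tilde\varphi|+|\partial_\xi\tilde\varphi|\big)\lesssim q(d+\rho)^{2-k},\label{phi1}\\
|\Delta_y\tilde\varphi|\lesssim q(d+\rho)^{-k}\big(d^{1/2}+\1_{\rho\ge\ell}\big).\label{phi2}
\end{gather}
In particular $|\Lambda^jW|+\rho|\nabla W|\lesssim U$. Furthermore,
\begin{gather}
\|\Delta_y\tilde\varphi\|_\sigma+\|U^{p-1}(1+|\tilde\varphi|)\|_\sigma\lesssim d^{1/4}I^{1/2},\qquad\|\tilde\varphi\|_{p+1}\lesssim I^{1/2},\qquad\int|\Delta_y\varphi|\,U\lesssim d^{1/2}I,\label{int1}\\
\int_{\rho\ge d/4}\big(|\nabla W|^2+W^{p+1}\big)\lesssim I,\qquad\int U^2\lesssim\begin{cases}d^{3/2}I,&k=3,4,\\ dI,&k=5.\end{cases}\label{int2}
\end{gather}
Finally, let $\varphi_*=\alpha q(2\delta(\xi))^{2-k}$, and let $\psi$ be an invariant function with $\psi|_{\partial\Omega}=0$ and $\|\psi\|_{C^1}\lesssim1$. If $|g|\lesssim U^p$ on $\R^k$, then
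\begin{equation}\label{avg}
\int_\cB g\varphi=\varphi_*\int_{\R^k}g+O(dI),\qquad\int_\cB g\psi=\psi(\xi)\int_{\R^k}g+O(dI).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi=y-\delta(y)\nu(y)$. For $y\in\cB$ we have $|\xi-\pi|\le5\ell$, and Taylor's formula for $\delta$ at $\pi$ gives
\[
|\bar y-\xi|^2-|y-\xi|^2=4\delta(y)\,\nu(y)\cdot(\xi-\pi)=4\delta(y)\big(\delta(\xi)+O(|\xi-\pi|^2)\big).
\]
This is nonnegative if $c_0$ is small. Hence $0\le W\le U$.

Since $\delta$ is $1$-Lipschitz, $|\bar y-\xi|\ge\delta(\xi)+\delta(y)$. Also $\big||\bar y-\xi|-\rho\big|\le2\delta(y)\lesssim d+\rho$. Thus $|\bar y-\xi|\sim d+\rho$, and \eqref{phi1} follows by differentiating $\varphi=(1-\chi)U+\chi U(\bar y)$. So does \eqref{phi2} for $\rho\ge\ell$. The Jacobian matrix of $y\mapsto\bar y$ is an orthogonal matrix plus $O(\ell)$. Therefore, for $\rho<\ell$,
\[
|\Delta_y\tilde\varphi|\lesssim\big(|\Delta_y\Lambda^jU|+\ell|\nabla^2\Lambda^jU|+|\nabla\Lambda^jU|\big)(\bar y).
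\]
Since $|\Delta_y\Lambda^jU|\lesssim U^p$, this proves \eqref{phi2}.

Because $k\le5$, we have $\cU^{p-1}\in L^\sigma(\R^k)$ and $\|U^{p-1}\|_\sigma\lesssim q$. The other bounds in \eqref{int1} and \eqref{int2} follow by integrating the pointwise estimates. The largest term in the first bound of \eqref{int1} is the tail $\|q\rho^{-k}\1_{\rho\ge\ell}\|_\sigma\lesssim q\ell^{1-k/2}\lesssim d^{(k-2)/4}I^{1/2}$. For $k=3,4,5$, the integral $\int U^2$ is of order at most $q^2\ell$, $\lambda^2|\log d|$ and $\lambda^2$, respectively.

For \eqref{avg}, note that $\varphi(\xi)=\varphi_*(1+O(\lambda^2/d^2))$, $|\varphi-\varphi(\xi)|\lesssim qd^{1-k}\rho$, $|\psi-\psi(\xi)|\lesssim\rho$ and $|\psi(\xi)|\lesssim d$. Combine these with $\int_{\R^k}U^p\rho\lesssim q\lambda$ and $\int_{\{y\in\R^k:\rho\ge d/2\}}U^p\lesssim q\lambda^2/d^2$.
\end{proof}

\subsection{The inner and outer problems}

Let $\psi_0>0$ be the first Dirichlet eigenfunction of $\Omega$, normalized by $\max\psi_0=1/4$. It is invariant, and $\psi_0\sim\delta$ by Hopf's lemma. We decompose an invariant solution of \eqref{eq} as
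\begin{equation}\label{dec}
u=\psi+v,\qquad v=W+\eps,\qquad\langle\eps,\tilde Z_j^\sharp\rangle=0\quad(0\le j\le k).
\end{equation}
The orthogonality conditions determine $\lambda(t)$ and $\xi(t)$. The function $\psi$ is defined by the following equation.

\textbf{The outer problem:}
\begin{equation}\label{outer}
\partial_t\psi=\Delta\psi+f(\psi)+\gamma J\eps\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\partial\Omega,\qquad\psi(\cdot,0)=\psi_0 .
\end{equation}

Let $\theta=1-\chi(r/\ell)$. Subtracting \eqref{outer} from \eqref{eq} gives the equation for $v$.

\textbf{The inner problem:}
\begin{equation}\label{inner}
\partial_tv=G+b\cdot\nabla v+S-\gamma J\eps\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,
\end{equation}
where
\[
G=\Delta_\mu v+\theta f(v)+\theta f'(v)\psi,\qquad S=f(v+\psi)-f(\psi)-\theta f(v)-\theta f'(v)\psi .
\]
The term $-G$ is the $L^2(d\mu)$ gradient of the energy
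\[
E[v]=\int_\Omega\Big(\frac12|\nabla v|^2-\theta F(v)-\theta f(v)\psi\Big)d\mu .
\]
We also set $L=\Delta_\mu+pU^{p-1}\1_\cB$ and $Q(\eps)=\|\eps\|^2-p\int U^{p-1}\eps^2=-\langle L\eps,\eps\rangle$.

Local solvability of \eqref{dec}--\eqref{outer} is shown in Section \ref{s71}. On compact time intervals, $u$ and $\psi$ solve heat equations with bounded right-hand sides and data in $H^1_0$. They therefore belong to $H^1_tL^2_x\cap L^2_tH^2_x$. Hence $\lambda$, $\xi$ and $E$ are absolutely continuous in time, and the identities below hold for almost every $t$.

\section{A priori estimate of the outer problem}\label{s4}

\begin{lemma}\label{lemout}
Suppose that $\|\eps\|^2\le I$ on $[0,t_1)\subset[0,T)$. Then on this interval
\begin{equation}\label{psi1}
\|\psi-\psi_0\|_{C^1(\overline\Omega)}\lesssim T^{1/10},\qquad\tfrac12\psi_0\le\psi\le2\psi_0\le\tfrac12,
\end{equation}
\begin{equation}\label{psi2}
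\|\psi\|_{C^{2+1/8}(\overline\Omega)}+\|\partial_t\psi\|_{C^{1/8}(\overline\Omega)}\lesssim N:=\begin{cases}1,&k=3,4,\\ d^{-2/5},&k=5.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{J2} and interpolation,
\[
\|\gamma J\eps\|_{C^{1/4}(\overline\Omega)}\lesssim d^{-\frac98-\frac{k-2}4-(n+2)\beta}I^{1/2}.
\]
For $k=3,4,5$ the total exponent of $d$ is $\frac18$, $\frac38$ and $-\frac38$, respectively, minus $(n+2)\beta<\frac1{50}$. Hence $\|\gamma J\eps\|_{C^{1/4}}\lesssim N$.

We use two standard estimates for $0<s\le1$, see \cite[Chapters 2 and 3]{Lu}:
\[
\|e^{s\Delta}\phi\|_{C^1}\lesssim s^{-1/2}\|\phi\|_\infty,\qquad\|e^{s\Delta}\phi\|_{C^{2+1/8}}\lesssim s^{-15/16}\|\phi\|_{C^{1/4}}\quad\text{if }\phi|_{\partial\Omega}=0 .
\]
As long as $|\psi|\le1$, Duhamel's formula gives
\[
\|\psi(t)-\psi_0\|_{C^1}\lesssim T+\int_0^t(t-s)^{-1/2}(T-s)^{-2/5}ds\lesssim T^{1/10}.
\]
By continuity this holds on all of $[0,t_1)$. It implies $|\psi-\psi_0|\lesssim T^{1/10}\delta$, and \eqref{psi1} follows. The source $f(\psi)+\gamma J\eps$ vanishes on $\partial\Omega$ and is $O(N)$ in $C^{1/4}$, and $N$ is nondecreasing in $t$. The second semigroup estimate therefore bounds $\psi$ in $C^{2+1/8}$. The equation then bounds $\partial_t\psi$.
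\end{proof}

\section{Energy expansion and leading term of $\lambda$}\label{s5}

\subsection{Expansion and coercivity}

Let $E_0=\frac1k\int_{\R^k}\cU^{p+1}$.

\begin{lemma}\label{lemexp}
Let $(\lambda,\xi)$ be admissible, let $\|\eps\|^2\le I$, and let $\psi$ satisfy \eqref{psi1}. Then $G-L\eps$ vanishes for $r\le\ell$, and
\begin{align}
\|G-L\eps\|_\sigma&\lesssim d^{1/4}I^{1/2},\label{e1}\\
E&=E_0+Aq\Big(\frac12\varphi_*-\psi(\xi)\Big)+\frac12Q(\eps)+O(d^{1/4}I),\label{e2}\\
\langle G,\Lambda W\rangle&=\frac{k-2}2Aq\big(\psi(\xi)-\varphi_*\big)+O\big(\|\eps\|^2+d^{1/4}I\big).\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Outside $\cB$ we have $G-L\eps=\theta(f(\eps)+f'(\eps)\psi)$. In $\cB$ we have $\theta=1$ and $v=U+\eps-\varphi$, so
\begin{equation}\label{Gexp}
G=L\eps-\Delta_y\varphi+pU^{p-1}(\psi-\varphi)+\mathcal R .
\end{equation}
Since $p>2$, $0\le\varphi\le U$ and $|\psi|\le1$, Taylor's formula gives
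\[
|\mathcal R|\lesssim U^{p-2}\big(\eps^2+|\eps|+\varphi^2+\varphi\big)+|\eps|^p+|\eps|^{p-1}.
\]
By Young's inequality,
\[
|\mathcal R|\lesssim U^{p-2}\eps^2+U^{p-1}(1+\varphi)+|\eps|^p+|\eps|^{p-1}.
\]
By H\"older's inequality and \eqref{sob}, the terms containing $\eps$ have $L^\sigma$ norm $O(I+I^{(p-1)/2})$. This is $O(I^{2/3})=O(d^{1/2}I^{1/2})$. With \eqref{int1} we obtain \eqref{e1}.

Apply \eqref{e1} with $s\eps$ in place of $\eps$, for $0\le s\le1$. This gives $\frac{d}{ds}E[W+s\eps]=sQ(\eps)+O(d^{1/4}I)$. It therefore suffices to prove \eqref{e2} for $\eps=0$. In that case
\begin{align*}
E[W]&=\int\Big(\frac12(U^p+\Delta_y\varphi)W-F(W)-W^p\psi\Big)\\
&=\frac1k\int U^{p+1}+\int U^p\Big(\frac12\varphi-\psi\Big)+O\Big(\int|\Delta_y\varphi|U+\int U^{p-1}(1+\varphi)\varphi\Big).
\end{align*}
The first term is $E_0+O(\lambda^k/d^k)=E_0+O(d^2I)$. Now use \eqref{int1}, \eqref{avg} and $\int_{\R^k}U^p=Aq$.

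For \eqref{e3} we test \eqref{Gexp} with $\Lambda W$. In $\cB$ we have $L\Lambda U=0$, so $L\Lambda W=-\Delta_y\Lambda\varphi-pU^{p-1}\Lambda\varphi$. Hence \eqref{int1} gives
\[
|\langle L\eps,\Lambda W\rangle|+|\langle\Delta_y\varphi,\Lambda W\rangle|\lesssim d^{1/4}I .
\]
Using $U|\eps|^{p-1}\le U^{p-1}|\eps|+|\eps|^p$, we also get
\[
\int|\mathcal R|U\lesssim\|\eps\|^2+\int U^{p-1}\big(|\eps|+\varphi+\varphi^2\big)\lesssim\|\eps\|^2+d^{1/4}I .
\]
In the remaining term we may replace $\Lambda W$ by $\Lambda U$, at a cost $O(d^{1/4}I)$ by \eqref{int1}. We conclude by \eqref{avg} with $g=pU^{p-1}\Lambda U$, whose integral over $\R^k$ is $\Lambda(Aq)=\frac{k-2}2Aq$.
\end{proof}

The unstable component of $\eps$ is $a=\langle\eps,Y^\sharp\rangle$.

\begin{lemma}\label{lemcoer}
If $(\lambda,\xi)$ is admissible and $\langle\eps,\tilde Z_j^\sharp\rangle=0$ for $0\le j\le k$, then $Q(\eps)\ge c\|\eps\|^2-C\lambda^{-2}a^2$.
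\end{lemma}

\begin{proof}
Otherwise there is a sequence with $d_i\to0$, $\|\eps_i\|=1$ and $Q(\eps_i)+i\lambda_i^{-2}a_i^2\le1/i$. Since $Q(\eps_i)\ge-C$, we have $a_i/\lambda_i\to0$. The functions $q_i\eps_i(\xi_i+\lambda_iz)$ are bounded in $\dot H^1\cap L^{p+1}$ on the rescaled sets $\cB$, which exhaust $\R^k$. A subsequence converges weakly, and in $L^2_{\rm loc}$, to some $\phi\in\dot H^1(\R^k)$ with $\int|\nabla\phi|^2\le1$. The potential term passes to the limit because $\cU^{p-1}\in L^{k/2}$. Thus $p\int\cU^{p-1}\phi^2\ge1$, so that $\phi\ne0$ and $Q_\infty(\phi)\le0$. Since $\int\phi Y=0$, the function $\phi$ lies in the kernel. This contradicts $\int\phi\tilde Z_j=0$ for all $j$.
\end{proof}

\subsection{Leading term, initial data and bootstrap regime}\label{s52}

The expected value of $q$ is
\begin{equation}\label{qstar}
q_*=\begin{cases}\alpha^{-1}(2\delta(\xi))^{k-2}\psi(\xi,t),&k=3,4,\\[2pt]\big(c_5(T-t)^2\big)^{3/2},&k=5,\end{cases}
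\qquad\text{where }c_5=\frac{32\kappa^3}{3A\alpha}\int_{\R^5}Z_0^2 .
\end{equation}
Put $\eta=q/q_*-1$. For $k=3,4$ this means $\varphi_*=(1+\eta)\psi(\xi)$. We fix $C_0$ so that \eqref{adm} holds whenever $|\eta|\le1/2$, $|\xi-X|\le5d^{17/16}$ and $\frac12\psi_0\le\psi\le2\psi_0$. The shooting variables $\omega=(\omega_0,\dots,\omega_k)$ are
\[
\omega_0=\frac{a}{d^{\,7-k+1/8}\,I^{1/2}},\qquad\omega_j=\frac{\xi_j-X_j}{d^{17/16}}\quad(1\le j\le k).
\]

Given $\omega(0)\in[-1,1]^{k+1}$, these formulas define $a(0)$ and $\xi(0)$. We choose $\lambda(0)$ so that $\eta(0)=0$, and take
\begin{equation}\label{data}
u_0=\psi_0+W+\eps(0),\qquad\eps(0)=a(0)\tilde Y^\sharp .
\end{equation}
The orthogonality conditions hold, $\langle\eps(0),Y^\sharp\rangle=a(0)$, and $\|\eps(0)\|^2\lesssim d^{1/4}I$. On the support of $\eps(0)$ we have $W\gtrsim1/q$ and $|\eps(0)|\lesssim I^{1/2}/q$. Hence $u_0$ is smooth, $u_0\ge\psi_0>0$, and $u_0=\psi_0$ outside $\cB$.

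The bootstrap assumptions are
\begin{equation}\label{boot}
|\omega|_\infty<2,\qquad\|\eps\|^2+I\eta^2<d^{\beta/2}I,\qquad\sup_{|y-X|\ge4\ell}u<1 .
\end{equation}
They hold at $t=0$. As long as they hold, Lemma \ref{lemout} applies and the parameters are admissible. Lemma \ref{lemcoer} then gives
\begin{equation}\label{coer}
c\|\eps\|^2-Cd^{1/4}I\le Q(\eps)\le\|\eps\|^2 .
\end{equation}

\section{A priori estimates of the inner problem}\label{s6}

In this section $u_0$ is given by \eqref{data}, and \eqref{dec}, \eqref{outer} and \eqref{boot} hold on an interval $[0,t_1)\subset[0,T)$.

\subsection{Modulation equations}

Let $b_0=b(\xi)=\frac m{\xi_1}e_1$ and
\[
M=|\dot\lambda|+|\dot\xi+b_0| .
\]
For $\rho\le4\ell$ we have $r\ge R/2\ge5\ell$, and therefore $|b-b_0|\lesssim\rho R^{-2}$. Equation \eqref{inner} can be written as
\begin{equation}\label{epseq}
\partial_t\eps=G+K-\gamma J\eps-\dot\lambda\,\partial_\lambda W-(\dot\xi+b_0)\cdot\partial_\xi W,
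\end{equation}
\[
K=S+b\cdot\nabla\eps+(b-b_0)\cdot\nabla W-\1_\cB\,b_0\cdot(\nabla+\partial_\xi)\varphi-\dot\ell\,\partial_\ell W .
\]

\begin{lemma}\label{lemmod}
We have $\|S\|_2^2\lesssim I$, and
\begin{gather}
M^2\lesssim\|G\|_2^2+I+d^{-1}\|\eps\|^2,\qquad M\lesssim\lambda^{-1}I^{1/2},\label{M}\\
\dot a=\lambda^{-2}\big(e_0a+O(\lambda d^{1/4}I^{1/2})\big).\label{aeq}
\end{gather}
\end{lemma}

\begin{proof}
Where $\theta\ne1$ we have $r\le2\ell$. There $0\le u\le1$ by \eqref{boot}, so $|S|\lesssim|v|$. Where $\theta=1$, Taylor's formula gives $|S|\lesssim|v|$ for $k=4,5$, and $|S|\lesssim|v|+|v|^3\psi^2$ for $k=3$. By \eqref{sob} and \eqref{int2}, $\|v\|_2^2\lesssim I$. For $k=3$, since $\psi\lesssim d+\rho$,
\[
\|v^3\psi^2\|_{L^2(r>\ell)}\lesssim\|\eps\|^3+\|U^3(d+\rho)^2\|_2\lesssim\|\eps\|^3+d^2+q^3\lesssim I^{1/2}.
\]
This proves the bound on $S$.

Let $\Phi$ be one of $\tilde Z_j,Y$. Then $\partial_\ell W=0$ on the support of $\Phi^\sharp$. By scaling,
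\[
\|\Phi^\sharp\|_2\lesssim1,\qquad\|\Phi^\sharp\|_\sigma\lesssim\lambda,\qquad\|\Phi^\sharp\|\lesssim\lambda^{-1},\qquad\Big\|\frac{d}{dt}\Phi^\sharp\Big\|_\sigma\lesssim M+d^{-1/2}.
\]
By \eqref{phi1} and \eqref{J1},
\[
|\langle K-\gamma J\eps,\Phi^\sharp\rangle|\lesssim I^{1/2}+d^{-1/2}\|\eps\|+\lambda R^{-2}+d^{-3/2}\lambda I+\gamma\lambda\|\eps\|\lesssim I^{1/2}+d^{-1/2}\|\eps\| .
\]
Also by \eqref{phi1}, $\langle\partial_\lambda W,\Phi^\sharp\rangle=-\int Z_0\Phi+O(I)$ and $\langle\partial_{\xi_j}W,\Phi^\sharp\rangle=-\int Z_j\Phi+O(I)$. Thus \eqref{epseq} yields
\[
\frac d{dt}\langle\eps,\Phi^\sharp\rangle=\langle G,\Phi^\sharp\rangle+\dot\lambda\int Z_0\Phi+\sum_{j=1}^k(\dot\xi+b_0)_j\int Z_j\Phi+O\big((1+M)I^{1/2}+d^{-1/2}\|\eps\|\big).
\]
For $\Phi=\tilde Z_j$ the left side vanishes, and we obtain
\[
M\lesssim\max_j|\langle G,\tilde Z_j^\sharp\rangle|+I^{1/2}+d^{-1/2}\|\eps\| .
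\]
The pairing on the right is $O(\|G\|_2)$. By \eqref{e1} it is also $O(\lambda^{-1}I^{1/2})$. This gives \eqref{M}.

For $\Phi=Y$ the integrals $\int Z_jY$ vanish, and \eqref{e1} gives $\langle G,Y^\sharp\rangle=e_0\lambda^{-2}a+O(\lambda^{-1}d^{1/4}I^{1/2})$. Together with the second bound in \eqref{M}, this proves \eqref{aeq}.
\end{proof}

\subsection{The energy inequality}

Put $\varsigma=|\dot d|+d^{1/8}\lesssim1$ and
\[
\cN=\begin{cases}\|\eps\|^2+I\eta^2,&k=3,4,\\ \|\eps\|^2,&k=5.\end{cases}
\]

\begin{prop}\label{propE}
We have
\begin{equation}\label{Eineq}
\dot E+c\big(M^2+\gamma\cN\big)\le C\varsigma\,I/d .
\end{equation}
Consequently, for $t<t'<t_1$,
\begin{equation}\label{diss}
\int_t^{t'}M^2\lesssim d(t)^3+(t'-t)\,d(t)^{17/8}.
\end{equation}
\end{prop}

\begin{proof}
The time derivatives of $\varpi$ and $\theta$ are supported in $\{r\le2\ell\}$, where $v=\eps$. Moreover $|\partial_t\theta|\lesssim d^{-1}\1_{r\ge\ell}$. By \eqref{weight} and \eqref{sob}, these derivatives contribute $O(d^{-1}\|\eps\|^2)$ to $\dot E$. Thus \eqref{inner} gives
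\begin{equation}\label{Edot}
\dot E=-\|G\|_2^2-\langle G,b\cdot\nabla v\rangle-\langle G,S\rangle-\int\theta f(v)\partial_t\psi\,d\mu+\gamma\langle G,J\eps\rangle+O(d^{-1}\|\eps\|^2).
\end{equation}

\textbf{Step 1: The drift.} On $D$, define the smooth vector field
\[
V=\chi\Big(\frac\rho{2\ell}\Big)\Big[b_0-\Big(1-\chi\Big(\frac{4\rho}d\Big)\Big)(b_0\cdot\nu)\nu\Big].
\]
It is tangent to the boundary, equals $b_0$ for $\rho\le d/4$, and is supported in $\{\rho\le4\ell\}$, where $\theta=1$ and $d\mu=dy$. By \eqref{ddot} and the smoothness of $\frac mr\partial_r\delta$, we have $b_0\cdot\nu(\xi)=-\dot d+O(d)$. Hence, for $\rho\le4\ell$,
\begin{equation}\label{bnu}
|V\cdot\nu|\le|b_0\cdot\nu|\lesssim|\dot d|+d^{-1/2}(d+\rho)\lesssim1 .
\end{equation}
It follows that $|V|\lesssim d^{-1/2}$ and $|\nabla V|\lesssim d^{-1}$ everywhere, while in $\cB$
\[
|\nabla V|\lesssim\varsigma d^{-1}\1_{\rho\ge d/4},\qquad|b-V|\lesssim\rho R^{-2}+\1_{\rho\ge d/4}.
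\]
Recall that $R^2\gtrsim d$, and that $R\sim1$ if $k=5$. By \eqref{int2},
\[
\|(b-V)\cdot\nabla v\|_2^2\lesssim d^{-1}\|\eps\|^2+R^{-4}\int U^2+I\lesssim d^{-1}\|\eps\|^2+d^{-1/2}I .
\]
Next we integrate by parts. There is no boundary term, because $v$ vanishes on the boundary and $V$ is tangent to it:
\[
\langle G,V\cdot\nabla v\rangle=\int\Big[\operatorname{div}V\Big(\frac12|\nabla v|^2-F(v)\Big)-\sum_{i,j}\partial_iV_j\,\partial_iv\,\partial_jv\Big]dy-\int f(v)\operatorname{div}(\psi V)\,dy .
\]
By \eqref{int2}, the first integral is $O(d^{-1}(\varsigma I+\|\eps\|^2))$. For the second, note that $|\operatorname{div}(\psi V)|\lesssim d^{-1}$ everywhere. We claim that
\begin{equation}\label{divpsi}
|\operatorname{div}(\psi V)|\lesssim\varsigma(1+\rho/d)\quad\text{in }\cB .
\end{equation}
For the term $\psi\operatorname{div}V$ this follows from $\psi\lesssim d+\rho$. If $k=5$, then $|V\cdot\nabla\psi|\lesssim1\lesssim\varsigma$. If $k=3,4$, the part of $\nabla\psi$ orthogonal to $\nu$ vanishes on the boundary, so it is $O(d+\rho)$ by \eqref{psi2}. With \eqref{bnu} this gives $|V\cdot\nabla\psi|\lesssim|\dot d|+d^{-1/2}(d+\rho)$, and \eqref{divpsi} follows. Since $\int U^p(1+\rho/d)\lesssim q\lesssim I/d$, we conclude that
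\begin{equation}\label{drift}
|\langle G,b\cdot\nabla v\rangle|\le\tfrac14\|G\|_2^2+Cd^{-1}\big(\varsigma I+\|\eps\|^2\big).
\end{equation}

\textbf{Step 2: The terms coming from $\psi$.} By Lemma \ref{lemmod}, $|\langle G,S\rangle|\le\frac14\|G\|_2^2+CI$. The function $\partial_t\psi$ vanishes on $\partial\Omega$. For $k=3,4$, \eqref{psi2} therefore gives $|\partial_t\psi|\lesssim\delta^{1/8}\lesssim\min\{1,d^{1/8}(1+\rho/d)\}$. For $k=5$ we have $|\partial_t\psi|\lesssim d^{-2/5}$, $q\sim I$ and $\varsigma\sim1$. In all cases,
\[
\int\theta|f(v)\partial_t\psi|\,d\mu\lesssim d^{-1}\big(\varsigma I+\|\eps\|^2\big).
\]

\textbf{Step 3: The damping.} Let $\zeta=\eps+\eta\Lambda W$ if $k=3,4$, and $\zeta=\eps$ if $k=5$. By \eqref{e1}, $\langle G,\eps\rangle=-Q(\eps)+O(d^{1/4}I)$. For $k=3,4$, \eqref{e3} gives
\[
\eta\langle G,\Lambda W\rangle=-\frac{k-2}2Aq\,\psi(\xi)\,\eta^2+O\big(|\eta|\|\eps\|^2+d^{1/4}I\big),\qquad q\psi(\xi)\sim I .
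\]
Since $|\eta|\le d^{\beta/4}$, it follows from \eqref{coer} that in all cases
\[
\langle G,\zeta\rangle\le-c\cN+Cd^{1/4}I .
\]
By \eqref{J1}, \eqref{int2} and $d^{3/2}\le h^2$, we have $\|J\eps-\zeta\|_2^2\lesssim h^2\cN$. Hence
\[
\gamma\langle G,J\eps\rangle\le\tfrac14\|G\|_2^2-\gamma\big(c-C\gamma h^2\big)\cN+C\gamma d^{1/4}I .
\]
Here $\gamma h^2=d^\beta$ is small, and $\gamma d^{1/4}\le\varsigma/d$.

\textbf{Step 4: Conclusion.} Insert these bounds in \eqref{Edot}. The term $d^{-1}\|\eps\|^2=d^\beta\gamma\|\eps\|^2$ is absorbed by the damping, so
\[
\dot E+\tfrac14\|G\|_2^2+c\gamma\cN\le C\varsigma I/d .
\]
With \eqref{M} this gives \eqref{Eineq}. By \eqref{e2}, $|E-E_0|\lesssim I$. Since $d$ is nonincreasing, $\int_t^{t'}|\dot d|\,I/d\lesssim I(t)$. Integrating \eqref{Eineq} and using $I\le d^3$ yields \eqref{diss}.
\end{proof}

\begin{lemma}\label{lemN}
We have $\cN\lesssim d^\beta I$.
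\end{lemma}

\begin{proof}
Let $\cE=E-E_0-E_1$, where
\[
E_1=\begin{cases}-\frac A{2\alpha}(2d)^{k-2}\psi(X,t)^2,&k=3,4,\\[2pt]\frac12A\alpha q^2(2d)^{-3},&k=5.\end{cases}
\]
For $k=3,4$ we have
\[
Aq\Big(\frac12\varphi_*-\psi(\xi)\Big)=\frac12Aq_*\psi(\xi)(\eta^2-1),\qquad\frac12Aq_*\psi(\xi)=-E_1+O(d^{1/16}I)\sim I .
\]
For $k=5$ the left side of the first identity equals $E_1+O(d^{1/16}I)$. By \eqref{e2} and \eqref{coer}, in all cases
\begin{equation}\label{equiv}
c\cN-Cd^{1/16}I\le\cE\le C\cN+Cd^{1/16}I .
\end{equation}

For $k=3,4$, the derivative $\frac d{dt}\psi(X,t)=(\partial_t\psi-\frac mr\partial_r\psi)(X,t)$ is bounded by \eqref{psi2}, because $r^{-1}\partial_r\psi$ is an eigenvalue of $\nabla_x^2\psi$. Hence $|\dot E_1|\lesssim I/d$. For $k=5$ we have $|\dot E_1|\lesssim I/d+dM$ and $d^2=I/d$, so the term $dM$ is handled by Young's inequality and the term $cM^2$ in \eqref{Eineq}. As $\beta<1/16$, \eqref{Eineq} and \eqref{equiv} give
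\[
\dot\cE+c\gamma\cE\le CI/d .
\]
On the other hand, $(\frac d{dt}+c\gamma)(d^\beta I)\ge(c-Cd^\beta)I/d$, and $\cE\lesssim d^{1/16}I$ at $t=0$. By comparison, $\cE\lesssim d^\beta I$. The lemma now follows from \eqref{equiv}.
\end{proof}

\subsection{The scaling parameter for $k=5$}

\begin{lemma}\label{lem5}
If $k=5$, then $|\eta|\lesssim d^\beta$.
\end{lemma}

\begin{proof}
Write $\tau=T-t\sim d$. Here $\sigma=10/7$, $\|U\|_\sigma\lesssim q\sim d^3$ and $\|\eps\|\le d^{3/2}$. Moreover $|b|\lesssim1$ in $\cB$, and $|\dot\ell\,\partial_\ell\Lambda^jW|\lesssim d^{-1}U\1_{\rho\ge\ell}$ for $j=0,1$. From these facts, Lemma \ref{lemW} and the bound on $S$, we obtain
\begin{gather*}
\|K\|_{L^2(\cB)}\lesssim d^{3/2},\qquad\|\partial_\lambda W\|_\sigma\lesssim d,\qquad\|\partial_\lambda^2W\|_\sigma\lesssim d^{-1},\\
\|\partial_\xi\partial_\lambda W\|_\sigma+\|\dot\ell\,\partial_\ell\partial_\lambda W\|_\sigma\lesssim1 .
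\end{gather*}
The functions $\partial_\lambda W$ and $\partial_\xi W$, extended by zero, differ from $\partial_\lambda U$ and $\partial_\xi U$ by $O(d^{1/2})$ in $L^2(\R^5)$. Testing \eqref{epseq} with $\partial_\lambda W$ therefore gives
\[
\frac d{dt}\langle\eps,\partial_\lambda W\rangle+\dot\lambda\int_{\R^5}Z_0^2=\langle G,\partial_\lambda W\rangle+O\big(d^{3/2-\beta}+d^{1/2}M\big).
\]
By \eqref{e3}, Lemma \ref{lemN} and $\delta(\xi)=\kappa\tau(1+O(d^{1/16}))$,
\[
\langle G,\partial_\lambda W\rangle=-\frac{3A\alpha}{16\kappa^3}\,\frac{\lambda^2}{\tau^3}+O(d^{1+\beta}).
\]
Set $\tilde\lambda=\lambda+\langle\eps,\partial_\lambda W\rangle/\int_{\R^5}Z_0^2$. Then $\tilde\lambda=\lambda(1+O(d^{1/2}))$, and by the definition of $c_5$,
\[
\frac d{dt}\Big(\frac1{\tilde\lambda}-\frac1{c_5\tau^2}\Big)=O\big(\tau^{-3+\beta}+\tau^{-7/2}M\big).
\]
By \eqref{diss} and the Cauchy--Schwarz inequality, $\int M\lesssim\tau^2$ over any time interval on which $\tau$ varies by a factor of at most two. Summing over such intervals gives $\int_0^t\tau^{-7/2}M\lesssim\tau(t)^{-3/2}$. Since $\lambda(0)=c_5T^2$, we conclude that $\tilde\lambda^{-1}=c_5^{-1}\tau^{-2}(1+O(\tau^\beta))$.
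\end{proof}

\subsection{Improving the bootstrap assumptions}

\begin{prop}\label{propboot}
On $[0,t_1)$ the following hold.
\begin{enumerate}
\item $\|\eps\|^2+I\eta^2\lesssim d^\beta I$.
\item $u\le3/4$ where $|y-X|\ge4\ell$.
\item If $|\omega_j(t)|\ge1/2$ for some $j$ and $t$, then $\omega_j\ne0$ on $[t,t_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) is contained in Lemmas \ref{lemN} and \ref{lem5}.

For (2), let $|y_0-X(t_0)|=4\ell(t_0)$ and $\varrho=c_1\ell(t_0)$, with $c_1$ a small constant. Consider the times $t\ge0$ in $[t_0-\varrho^2,t_0]$. By \eqref{ddot} and $|\dot X|\le m/(10\ell)$,
\[
d(t_0)\le d(t)\le(1+Cc_1^2)d(t_0),\qquad|X(t)-X(t_0)|\le Cc_1^2\ell(t_0).
\]
So the ball $B_\varrho(y_0)$ lies in $\{r>2\ell(t)\}$ and does not meet $\cB(t)$. On this ball, the function \eqref{wdef} satisfies $w\le|\eps|$, because $\psi\le1/2$. If $t_0<\varrho^2$, then $u_0=\psi_0$ on the ball, and $w$ extends by zero to negative times. Lemma \ref{lemreg} gives
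\[
w(y_0,t_0)\lesssim d^{-\frac{k-2}4}I^{1/2}\le d^{3/4}.
\]
Hence $u\le2/3$ on the parabolic boundary of the region $\{(x,t):x\in\Omega,\ |y-X(t)|>4\ell(t)\}$. Inside this region $\partial_tu-\Delta u\le1$ by \eqref{boot}. The maximum principle gives $u\le2/3+T\le3/4$.

For (3) with $j=0$, \eqref{aeq} shows that $|a|$ is increasing whenever $|\omega_0|\ge1/4$. The denominator of $\omega_0$ is nonincreasing, so $|\omega_0|\ge1/2$ persists. For $j\ge1$, let $z=\xi-X$. Then
\[
\dot z_1=\frac m{R\xi_1}z_1+O(M),\qquad\dot z_j=O(M)\quad(j\ge2).
\]
As long as $z_j$ does not vanish on $[t,t')$, \eqref{diss} yields
\[
|z_j(t')|\ge|z_j(t)|-C\int_t^{t'}M\ge\Big(\frac12-CT^{1/2}\Big)d(t)^{17/16}.
\]
So $z_j$ cannot reach zero.
\end{proof}

\section{Completion of the proofs}\label{s7}

\subsection{Solving the inner-outer system}\label{s71}

For $\omega(0)\in[-1,1]^{k+1}$, let $u$ be the solution of \eqref{eq} with data \eqref{data}. It is positive and invariant.

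Suppose that at some time $v=W+\eps$ satisfies the orthogonality conditions, with admissible parameters and $\|\eps\|^2\le I$. The Jacobian matrix of $(\lambda,\xi)\mapsto(\langle v-W,\tilde Z_j^\sharp\rangle)_j$ equals $(\int\tilde Z_iZ_j)+O(I^{1/2})$, which is invertible. By the implicit function theorem, $(\lambda,\xi)$ is locally a unique $C^1$ function of $v\in L^2$. Substituting $v=u-\psi$ turns \eqref{outer} into a semilinear heat equation whose nonlinearity is locally Lipschitz on invariant functions in $C_0(\Omega)$. It has a unique local solution. The decomposition depends continuously on $\omega(0)$, in the norms of $C_0(\Omega)$ and $H^1_0(\Omega)$, uniformly on compact time intervals.

Let $[0,t_{\max})\subset[0,T)$ be the maximal interval on which $u$ and this decomposition exist and \eqref{boot} holds.

\begin{lemma}\label{lemexit}
If $t_{\max}<T$, then $|\omega(t)|_\infty\to2$ as $t\uparrow t_{\max}$.
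\end{lemma}

\begin{proof}
The function \eqref{wdef} satisfies $w\le W+|\eps|$. Hence, for every ball $B_\varrho\subset\{r>\ell\}$ in $\R^k$,
\begin{equation}\label{small}
\|w\|_{L^{p+1}(B_\varrho)}\lesssim(\varrho/\lambda)^{\frac{k-2}2}+I^{1/2}.
\end{equation}
On $[0,t_{\max})$ the scales $\lambda$ and $\ell$ are bounded below. Lemma \ref{lemreg} with a fixed small radius shows that $u$ stays bounded in $\{|y-X|\le4\ell\}$ as $t\uparrow t_{\max}$. Elsewhere $u\le1$. So $u$ extends past $t_{\max}$.

By \eqref{psi2} and \eqref{M}, $\psi$, $\lambda$ and $\xi$ have limits at $t_{\max}$. The local construction above therefore continues the decomposition past $t_{\max}$. By Proposition \ref{propboot}, the last two inequalities in \eqref{boot} are still strict at $t_{\max}$. So the first one must fail.
\end{proof}

\begin{prop}\label{propshoot}
There is $\omega(0)\in[-1,1]^{k+1}$ for which $t_{\max}=T$.
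\end{prop}

\begin{proof}
Suppose not. The function $t\mapsto t+\max_{[0,t]}|\omega|_\infty$ is continuous and strictly increasing, and it is at most $1$ at $t=0$. By Lemma \ref{lemexit}, it takes the value $1$ at a unique time $\hat t<t_{\max}$. By strict monotonicity and continuous dependence, $\hat t$ and $\omega(\hat t)$ are continuous functions of $\omega(0)$.

Since $T\le1/2$, some component of $\omega$ has modulus at least $1/2$ at some time in $[0,\hat t]$. Proposition \ref{propboot}(3) then gives $\omega(\hat t)\ne0$. If $\omega(0)$ lies on the boundary of the cube, then $\hat t=0$. So $\omega(0)\mapsto\omega(\hat t)/|\omega(\hat t)|_\infty$ is a continuous retraction of the cube onto its boundary. This contradicts Brouwer's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take the solution given by Proposition \ref{propshoot}. Then \eqref{boot} holds on $[0,T)$. In particular $|\xi-X|=o(d)$ and $\eta\to0$. Since $4\ell\le\sqrt d$, we also have $u\le1$ for $|y-X|\ge\sqrt d$.

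By \eqref{ddot} and \eqref{adm}, $\lambda(s)\sim\lambda(t)$ for $s\in[t-\lambda(t)^2,t]$. Apply Lemma \ref{lemreg} and \eqref{small} with $\varrho$ a small multiple of $\lambda(t)$. This gives $\|u\|_\infty\lesssim1/q$ for $t$ near $T$. Duhamel's formula on $[t-\lambda^2,t]$ then gives $\|\nabla u\|_\infty\lesssim1/(q\lambda)$, and the same bound holds for $\nabla\eps$.

If $|\eps|\ge\vartheta/q$ at a point with $r\ge2\ell$, where $0<\vartheta<1$, then $|\eps|\ge\vartheta/(2q)$ on a ball of radius $c\vartheta\lambda$. Since $\|\eps\|_{p+1}\to0$, this is impossible for fixed $\vartheta$ and $t$ near $T$. For $r\le2\ell$ we have $|\eps|\le1$. Also $\psi$ and $U-W$ are bounded in $D$, because $qd^{2-k}\lesssim1$. Therefore
\[
\|u-U_{\lambda,\xi}\|_{L^\infty(\Omega)}=o(1/q),\qquad\|u\|_{L^\infty(\Omega)}=(1+o(1))\,\alpha/q_* .
\]

For $k=5$ this is the stated rate, with $c_*=\alpha c_5^{-3/2}$. For $k=3,4$, \eqref{psi2} shows that $\psi(\cdot,t)$ converges in $C^1(\overline\Omega)$ to a function $\psi(\cdot,T)$. Hence $\psi(\xi,t)/d\to|\nabla\psi(P,T)|$, which is positive by \eqref{psi1}. By \eqref{qstar},
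\[
\|u\|_{L^\infty(\Omega)}=(c_*+o(1))\,d^{1-k},\qquad c_*=\frac{\alpha^2}{2^{k-2}|\nabla\psi(P,T)|}.
\]
Finally, $u(\xi(t),t)\to\infty$ and $\xi(t)\to P$, so every point of $\Sigma_P$ is a blow-up point. Near any other point of $\overline\Omega$ we have $u\le1$ for $t$ close to $T$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{shell}]
The shell is invariant, and $\delta=|y|-1$ near $P=(1,0)$. So $P$ is transversal with $\kappa=m$, and Theorem \ref{main} applies with $d(t)=(m+o(1))(T-t)$. The choice $k=n-1$ gives $p=\frac{n+1}{n-3}$ for $n=4,5,6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{point}]
Take a smooth bounded invariant convex domain that coincides with $\{x_n<0\}$ near the origin. For small $\epsilon>0$, an invariant perturbation of size $O(\epsilon)$ in every $C^j$ norm produces a domain $\Omega$ which near the origin is
\[
\{x_n<\Gamma(r)\},\qquad\Gamma(r)=\epsilon\,g\Big(\frac{r^2}{2m}\Big).
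\]
Let $P=0$. For small $r>0$ we have $0<\delta(r,0)\le\Gamma(r)=O(r^2)$. The boundary point nearest to $(r,0)$ therefore has radial coordinate $r+O(r^2)>0$. There $\Gamma'\ge0$, so the inner normal has a nonnegative radial component. This means that $\partial_r\delta(r,0)\ge0$, and \eqref{H} holds.

Since $\Gamma'=O(r)$, we also have $\delta(r,0)=(1+O(r^2))\Gamma(r)$. Hence $d(t)=(\epsilon+o(1))\,g(T-t)$. Theorem \ref{main} gives a solution with the stated rate whose blow-up set is $\Sigma_P=\{0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} G. Bianchi and H. Egnell. A note on the Sobolev inequality. \emph{J. Funct. Anal.}, 100:18--24, 1991.

\bibitem{CMR} C. Collot, F. Merle, and P. Rapha\"el. Dynamics near the ground state for the energy critical nonlinear heat equation in large dimensions. \emph{Comm. Math. Phys.}, 352:215--285, 2017.

\bibitem{CDM} C. Cort\'azar, M. del Pino, and M. Musso. Green's function and infinite-time bubbling in the critical nonlinear heat equation. \emph{J. Eur. Math. Soc.}, 22:283--344, 2020.

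\bibitem{DDW} J. D\'avila, M. del Pino, and J. Wei. Singularity formation for the two-dimensional harmonic map flow into $S^2$. \emph{Invent. Math.}, 219:345--466, 2020.

\bibitem{DMW} M. del Pino, M. Musso, and J. Wei. Geometry driven type II higher dimensional blow-up for the critical heat equation. \emph{J. Funct. Anal.}, 280:108788, 2021.

\bibitem{DMWZ} M. del Pino, M. Musso, J. Wei, and Y. Zhou. Collapsing-tube type II blow-up for the energy-supercritical heat equation. arXiv:2607.16733, 2026.

\bibitem{FHV} S. Filippas, M. A. Herrero, and J. J. L. Vel\'azquez. Fast blow-up mechanisms for sign-changing solutions of a semilinear parabolic equation with critical nonlinearity. \emph{Proc. R. Soc. Lond. A}, 456:2957--2982, 2000.

\bibitem{FM} A. Friedman and B. McLeod. Blow-up of positive solutions of semilinear heat equations. \emph{Indiana Univ. Math. J.}, 34:425--447, 1985.

\bibitem{FI1} Y. Fujishima and K. Ishige. Blow-up set for type I blowing up solutions for a semilinear heat equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 31:231--247, 2014.

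\bibitem{FI2} Y. Fujishima and K. Ishige. Nonexistence of boundary blow-up for nonnegative type I solutions of a semilinear heat equation. arXiv:2612.23597, 2026.

\bibitem{GK} Y. Giga and R. V. Kohn. Nondegeneracy of blowup for semilinear heat equations. \emph{Comm. Pure Appl. Math.}, 42:845--884, 1989.

\bibitem{GMM} M. P. Gualdani, S. Mischler, and C. Mouhot. Factorization of non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.}, 153, 2017.

\bibitem{Ha} J. Harada. A higher speed type II blowup for the five dimensional energy critical heat equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37:309--341, 2020.

\bibitem{HTZ} K. Hisa, J. Takahashi, and E. Zhanpeisov. A note on boundary blow-up for the subcritical semilinear heat equation. arXiv:2612.26875, 2026.

\bibitem{IM} K. Ishige and N. Mizoguchi. Blow-up behavior for semilinear heat equations with boundary conditions. \emph{Differential Integral Equations}, 16:663--690, 2003.

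\bibitem{Je} J. Jendrej. Construction of type II blow-up solutions for the energy-critical wave equation in dimension 5. \emph{J. Funct. Anal.}, 272:866--917, 2017.

\bibitem{Li} G. M. Lieberman. \emph{Second order parabolic differential equations}. World Scientific, 1996.

\bibitem{Lu} A. Lunardi. \emph{Analytic semigroups and optimal regularity in parabolic problems}. Birkh\"auser, 1995.

\bibitem{MZ} F. Merle and H. Zaag. Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$. \emph{Duke Math. J.}, 86:143--195, 1997.

\bibitem{QS} P. Quittner and Ph. Souplet. \emph{Superlinear parabolic problems}. Second edition, Birkh\"auser, 2019.

\bibitem{Re1} O. Rey. The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent. \emph{J. Funct. Anal.}, 89:1--52, 1990.

\bibitem{Re2} O. Rey. Concentration of solutions to elliptic equations with critical nonlinearity. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 9:201--218, 1992.

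\bibitem{To} B. T. Torebek. Absence of type I boundary blow-up for semilinear heat equations in general domains. arXiv:2612.26892, 2026.

\end{thebibliography}

\end{document}
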